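\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\title[Powers groups and unfaithful splittings]
{Powers groups: \\ unfaithful amalgams and HNN extensions, \\
automorphism groups, \\ and arbitrary $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the Powers property in two families of groups. The first consists of amalgams and HNN extensions, which need not act faithfully on their trees. For example, a non-degenerate amalgam over a virtually free-by-solvable group is a Powers group if and only if no two non-trivial normal subgroups commute. The second consists of the fundamental groups of all $3$-manifolds, compact or not, orientable or not.

The main step shows that the Powers property passes from suitable normal subgroups up to the ambient group. In particular, the automorphism group of any non-trivial free product other than the infinite dihedral group is a Powers group, with no assumption of finite generation. We also construct a Powers group which has no faithful extremely proximal action.
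\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The first part of this paper is about the Powers property for groups which split, with emphasis on splittings having a non-trivial kernel. The second part draws consequences for $3$-manifolds.

An infinite group is \emph{C$^*$-simple} if its reduced C$^*$-algebra is simple. The method of \cite{Pow} proves this for the following groups.
\begin{itemize}
\item[$\bullet$] A group $\Gamma\ne\{1\}$ is a \emph{Powers group} if, given a finite set $F\subset\Gamma\smallsetminus\{1\}$ and $n\ge1$, one can find a partition $\Gamma=E\sqcup D$ and $\gamma_1,\dots,\gamma_n\in\Gamma$ with $fE\cap E=\emptyset$ for $f\in F$ and with $\gamma_1D,\dots,\gamma_nD$ pairwise disjoint.
\item[$\bullet$] It is a \emph{strongly Powers group} if all its non-trivial subnormal subgroups are Powers groups.
\end{itemize}
By a result of Kim, non-trivial normal subgroups of Powers groups are Powers groups \cite[Lemma 2.2]{IO}. The two notions therefore coincide, and we use them interchangeably.

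De la Harpe and Pr\'eaux \cite[Theorem 2]{HP} gave sufficient conditions for countable amalgams and HNN extensions to be strongly Powers groups. They also decided the question for Baumslag--Solitar groups and for compact orientable $3$-manifolds. To state our improvement, we fix some terminology.

(i) A \emph{splitting of $\Gamma$ over $C$} is either a decomposition $\Gamma=A\ast_CB$ with $[A:C]\ge3$ and $[B:C]\ge2$, or a decomposition $\Gamma=HNN(G,C,\theta)$ with $C\ne G\ne\theta(C)$. Its \emph{kernel} is $N=\bigcap_{\gamma\in\Gamma}\gamma C\gamma^{-1}$. Its \emph{one-sided kernel} $K$ is the pointwise stabiliser of one of the two halves into which the base edge cuts the Bass--Serre tree. For an amalgam, one can take $K=\bigcap\gamma C\gamma^{-1}$, where $\gamma$ runs over the alternating products $a_1b_1a_2\cdots$ with $a_i\in A\smallsetminus C$ and $b_i\in B\smallsetminus C$.

(ii) Actions on trees are without inversions. Such an action is \emph{strongly hyperbolic} if there are two hyperbolic elements whose axes have no common end. It is \emph{acylindrical} if, for some $\kappa\ge1$, only the identity fixes pointwise a segment of length $\kappa$.
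\begin{itemize}
\item[$\bullet$] A group is \emph{admissible} if it has a strongly hyperbolic acylindrical action on a tree, and if either the group is finitely generated or no edge stabiliser contains a non-abelian free group.
\end{itemize}
All non-trivial free products except the infinite dihedral group are admissible. In particular, so are non-abelian free groups of any rank.

(iii) We need two more definitions.
\begin{itemize}
\item[$\bullet$] A group is \emph{prime} if each of its non-trivial normal subgroups has trivial centraliser.
\item[$\bullet$] A group is \emph{virtually free-by-solvable} if some term of the derived series of some subgroup of finite index is free, possibly trivial.
\end{itemize}
The second class contains the virtually solvable groups, the virtually free groups, the Fuchsian groups, and the groups of virtually fibred $3$-manifolds.

\begin{Thm}\label{main}
In Claims (i) to (iii), $\Gamma$ is a group of any cardinality which splits over $C$, with kernel $N$ and one-sided kernel $K$.

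(i) If $N=\{1\}$, then $\Gamma$ is a strongly Powers group if and only if $K=\{1\}$.

(ii) If $N$ is admissible, then $\Gamma$ is a strongly Powers group if and only if the centraliser of $N$ in $\Gamma$ is trivial.

(iii) If $C$ is virtually free-by-solvable, then, whatever the kernel, $\Gamma$ is a strongly Powers group if and only if it is prime.

(iv) Let $\Gamma$ be the fundamental group of any connected $3$-manifold. Then $\Gamma$ is a strongly Powers group if and only if it is C$^*$-simple, if and only if it is non-amenable and has no non-trivial locally cyclic normal subgroup.
\end{Thm}

Claims (ii) to (iv) rest on the next result, in which $\Gamma$ is not assumed to act on any tree.

\begin{Thm}\label{up}
A group which has an admissible normal subgroup with trivial centraliser is a strongly Powers group.
\end{Thm}

Admissible groups have trivial centre. We thus obtain the following strengthening of \cite[Corollary 3]{HP}.

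\begin{Cor}\label{aut}
If $N$ is admissible, every subgroup of $\operatorname{Aut}(N)$ which contains the inner automorphisms is a strongly Powers group. This applies to every non-trivial free product $N=A\ast B$ other than the infinite dihedral group.
\end{Cor}

One might hope to extend Claim (ii) to all kernels which are Powers groups, or to deduce it from a faithful action on some other boundary. Both hopes fail in general. A \emph{mixed identity} of $\Gamma$ is an element $w\ne1$ of $\Gamma\ast\langle x\rangle$ with $w(t)=1$ for all $t\in\Gamma$. An action on a Hausdorff space $\Omega$ with at least three points is \emph{extremely proximal} if, for any non-empty open sets $V$ and $W$, some group element maps $\Omega\smallsetminus V$ into $W$.

\begin{Prop}\label{examples}
(i) There is an amalgam which is not a Powers group, although it is C$^*$-simple, has no mixed identity, and has as kernel a Powers group with trivial centraliser.

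(ii) There is an amalgam which is a Powers group and has no faithful extremely proximal action.
\end{Prop}

The \textbf{first part} consists of Sections \ref{sP} to \ref{sS}. Section \ref{sP} expresses the Powers property in terms of words. Section \ref{sT} treats faithful actions, and Section \ref{sN} proves Theorem \ref{up}. Claims (i) to (iii) and Proposition \ref{examples} are proved in Section \ref{sS}.

Here is how these statements compare with earlier work. In Claim (i), sufficiency is due to Ivanov and Omland \cite[Theorem 3.2]{IO} and to Bryder, Ivanov and Omland \cite[Proposition 3.8]{BIO}. When $N=\{1\}$, it is also known that $\Gamma$ is C$^*$-simple exactly when $K$ is trivial or non-amenable \cite{LM1,BIO}. What Claim (i) adds is necessity for non-amenable $K$. This is a short argument, based on the obstruction which produces mixed identities in \cite{LM2}; see also \cite{FLMS}.

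The main novelty is the case $N\ne\{1\}$. The criteria for the Powers property in \cite{HP,IO,BIO} all force $N=\{1\}$. So does the topological freeness under which Ozawa \cite[Theorem 1]{Oz} obtains selflessness from the Bass--Serre tree. C$^*$-simplicity always passes up from a normal subgroup with trivial centraliser \cite[Theorem 1.4]{BKKO}, but Proposition \ref{examples}.i shows that the Powers property does not. The Baumslag--Solitar groups which are shown in \cite{HP} to be Powers groups are instances of Claim (iii) with $C$ cyclic.

The result closest to Theorem \ref{up} is that of Genevois and Horbez \cite{GH}: if $N$ is finitely generated with infinitely many ends, then $\operatorname{Aut}(N)$ is acylindrically hyperbolic. They point out that this fails for the free group of countably infinite rank, a group which Corollary \ref{aut} covers. From their work we take the idea of comparing, in one tree, the axes of all automorphic images of a sufficiently generic element. Without finite generation, neighbouring images can have incomparable lengths. We handle this by an induction on periodic segments, in the spirit of arguments on Burnside groups.

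We do not treat ascending HNN extensions. For a general kernel, our only necessary and sufficient condition is that of Proposition \ref{words}.

The \textbf{second part}, Section \ref{sM}, proves Claim (iv). It uses the compact orientable case from \cite{HP}, and Theorem \ref{up} for free normal subgroups of arbitrary rank.

\section{\textbf{On Powers groups and alternating words}}\label{sP}

Let $F=F^{-1}$ be a subset of $\Gamma\smallsetminus\{1\}$.
\begin{itemize}
\item[$\bullet$] An element $s\in\Gamma$ is \emph{$F$-free} if
$s^{\varepsilon_1}f_1s^{\varepsilon_2}\cdots f_{k-1}s^{\varepsilon_k}\ne1$
for all $k\ge1$, $\varepsilon_i=\pm1$ and $f_i\in F$.
\end{itemize}

\begin{Prop}\label{words}
An infinite group $\Gamma$ is a Powers group if and only if it has an $F$-free element for every finite symmetric set $F\subset\Gamma\smallsetminus\{1\}$. In particular, a directed union of Powers groups is a Powers group.
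\end{Prop}

\begin{proof}
Let $\Gamma$ be a Powers group and let $F\ne\emptyset$. Take $E,D,\gamma_1,\gamma_2$ as in the definition, and set $s=\gamma_1^{-1}\gamma_2$. Then $D\ne\emptyset$, $s^{\pm1}D\subset E$ and $FE\subset D$. Each of the above words maps $D$ into $E$, so that $s$ is $F$-free.

Conversely, let $F$ and $n$ be given. Choose distinct $h_1,\dots,h_n\in\Gamma$, and enlarge $F$ to a finite symmetric set containing $h_i^{-1}h_j$ for $i\ne j$. Let $s$ be $F$-free and let $W$ be the set of values of the above words. Then
\[
1\notin W,\qquad W^{-1}=W,\qquad WFW\subset W.
\]
By Zorn's lemma there is a maximal set $D\subset\Gamma$ with $WD\cap D=\emptyset$. Its complement $E$ equals $WD$, since a point outside $D\cup WD$ could be added to $D$. An equality $fwd=w'd'$, with $f\in F$, $w,w'\in W$ and $d,d'\in D$, would give $d'=(w'^{-1}fw)d\in WD$. Hence $fE\cap E=\emptyset$ for $f\in F$. It follows that the sets $h_isD\subset h_iE$ are pairwise disjoint.
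\end{proof}

The following ping-pong argument is standard.

\begin{Lemma}\label{pp}
Let $\Gamma$ be a Powers group, $F\subset\Gamma\smallsetminus\{1\}$ a non-empty finite symmetric set, and $n\ge1$. There exist $\gamma_1,\dots,\gamma_n\in\Gamma$ such that
\[
(\gamma_{j_1}f_1\gamma_{j_1}^{-1})\cdots(\gamma_{j_r}f_r\gamma_{j_r}^{-1})\ne1
\]
whenever $r\ge1$, $f_i\in F$, and consecutive indices $j_i$ are distinct. In particular, $\Gamma$ is prime.
\end{Lemma}

\begin{proof}
Apply the definition with $n+1$ elements. Since $\gamma_jf\gamma_j^{-1}$ maps the complement of $\gamma_jD$ into $\gamma_jD$, the product maps the non-empty set $\gamma_{n+1}D$ into $\gamma_{j_1}D$. Applied to a commutator, this shows that any two non-trivial elements have conjugates which do not commute.
\end{proof}

\section{\textbf{On half-trees and faithful actions}}\label{sT}

In this section $\Gamma$ acts on a tree $T$, minimally and strongly hyperbolically. Removing an edge leaves two \emph{half-trees} $U$ and $\overline U$. We write $\Gamma[U]$ for the subgroup which fixes $\overline U$ pointwise. The next lemma is well known \cite{LM1,BIO}.

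\begin{Lemma}\label{half}
Every half-tree contains infinitely many pairwise disjoint half-trees. For any half-trees $U$ and $V$, there is $\gamma\in\Gamma$ with $\gamma U\subset V$.
\end{Lemma}

\begin{proof}
By minimality every edge lies on an axis, so that some hyperbolic element $g$ has its attracting end in $V$. Choose a hyperbolic element $h$ whose axis shares no end with that of $g$ \cite[Lemma 6]{HP}. For large $n$, the axis of $s=g^nhg^{-n}$ lies in $V$. The half-trees $s^m\overline V$, $m\ge1$, are then pairwise disjoint and contained in $V$.

Thus any half-tree can be mapped into its complement. Moreover $V$ contains a half-tree $V'$ which lies in $\overline U$ or in $U$. In the first case $U\subset\overline{V'}$. In the second case $U$ can be mapped into $\overline U\subset\overline{V'}$. In both cases we finish by mapping $\overline{V'}$ into $V'$.
\end{proof}

\begin{Prop}\label{faithful}
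Assume that the action is faithful.

(i) If $\Gamma[U]=\{1\}$ for some half-tree $U$, then $\Gamma$ is a Powers group.

(ii) Otherwise, $\Gamma$ is not a Powers group, and no edge stabiliser is virtually free-by-solvable.
\end{Prop}

\begin{proof}
(i) By Lemma \ref{half}, no element $f\ne1$ fixes a half-tree pointwise. We check that each half-tree $V$ contains a half-tree $V'$ with $fV'\cap V'=\emptyset$. If $f$ is hyperbolic, take $V'$ disjoint from its axis. If $f$ fixes a vertex $v$, take a half-tree inside $V$ not containing $v$, and a vertex $w$ of it which is moved by $f$. Then let $V'$ be the half-tree which starts at $w$ and points away from $v$.

Given a finite symmetric set $F\subset\Gamma\smallsetminus\{1\}$, repeated shrinking gives $V$ with $FV\subset\overline V$. Any $s$ with $s\overline V\subset V$ also satisfies $s^{-1}\overline V\subset V$, and is therefore $F$-free.

(ii) Let $U_1,U_2$ be complementary half-trees and let $1\ne a_i\in\Gamma[U_i]$. For any $\gamma_1,\gamma_2\in\Gamma$, there are $i,j$ with $\gamma_1U_i\cap\gamma_2U_j=\emptyset$. Then $\gamma_1a_i\gamma_1^{-1}$ and $\gamma_2a_j\gamma_2^{-1}$ have disjoint supports, so that they commute. By Lemma \ref{pp}, $\Gamma$ is not a Powers group.

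Let $H$ have finite index in the stabiliser of the edge which bounds $U_1$. We claim that every derived subgroup $H^{(d)}$ meets $\Gamma[V]$ non-trivially, for every half-tree $V\subset U_1$. For $d=0$ this holds because $\Gamma[V]$ is infinite, by Lemma \ref{half}. Suppose it holds for $d$, and let $1\ne a\in H^{(d)}\cap\Gamma[V]$. As $a$ fixes the edge bounding $V$ and moves a vertex of $V$, there is a half-tree $V'\subset V$ with $aV'\cap V'=\emptyset$. For $1\ne b\in H^{(d)}\cap\Gamma[V']$, we have $1\ne[a,b]\in H^{(d+1)}\cap\Gamma[V]$. This proves the claim. Hence $H^{(d)}$ contains a direct product of two non-trivial groups, and is not free.
\end{proof}

\section{\textbf{On normal subgroups acting on trees}}\label{sN}

Let $N$ be an admissible normal subgroup of $\Gamma$ with trivial centraliser. Let $Y$ and the integer $\kappa$ be the corresponding $N$-tree and constant. We view $Y$ as a metric tree with edges of length one. We fix a finite symmetric set $F\subset\Gamma\smallsetminus\{1\}$ and look for an $F$-free element.

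\subsection{Acylindrical actions}

For $g\in N$, let $\|g\|$ be its translation length, and let $X_g$ be its axis or its fixed subtree. \emph{Projection} means nearest point projection onto a closed subtree. We use the following facts about $g,h\in N\smallsetminus\{1\}$; for (a) and (b), see \cite[Section 1]{CM}.
\begin{itemize}
\item[(a)] $d(x,gx)=\|g\|+2d(x,X_g)$ for all $x\in Y$.
\item[(b)] If $X_g\cap X_h=\emptyset$, then $\|gh\|=\|g\|+\|h\|+2d(X_g,X_h)$.
\item[(c)] Unless $g$ and $h$ are hyperbolic with the same axis, the projection of $X_h$ on $X_g$ has diameter at most $\|g\|+\|h\|+\kappa$.
\item[(d)] The stabiliser of a line acts faithfully on it, and so is virtually cyclic. The centraliser in $N$ of a hyperbolic element is the infinite cyclic group of all translations of its axis.
\end{itemize}
Fact (d) is immediate from acylindricity, and so is (c) if $g$ or $h$ is elliptic. For two axes, a longer overlap than allowed in (c) would make a commutator of $g^{\pm1}$ and $h^{\pm1}$ fix a segment of length $\kappa$. Then $g$ and $h$ would commute, and their axes would agree.

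By (d), roots of hyperbolic elements are unique. Hence an element of $\Gamma$ which commutes with a non-trivial power of a hyperbolic element $g$ commutes with $g$.

\begin{Lemma}\label{two}
Let $x,y\in N$ have infinite order, with $\langle x\rangle\cap\langle y\rangle=\{1\}$. Then $\|x^ny^m\|\ge\max\{\|x\|,\|y\|\}$ for all $n,m\ge3\kappa+7$.
\end{Lemma}

\begin{proof}
Since $x^ny^m$ and $y^mx^n$ are conjugate, we may assume that $L=\|x\|\ge\|y\|$ and $L\ge1$. Set $X=X_x$ and $h=y^m$, and let $\pi$ be the projection on $X$. By (d), we have $hX\ne X$. By (c), each of $\pi(hX)$, $\pi(h^{-1}X)$ and $\pi(X_h)$ has diameter at most $(2+\kappa)L$. For the last one, note that $X_h=X_y$ if $y$ is hyperbolic.

The first two sets meet the third. Indeed, if $z\in X\cap X_h$, then $h^{\pm1}z\in h^{\pm1}X\cap X_h$. If $X\cap X_h=\emptyset$, then $X$ and $h^{\pm1}X$ lie in different components of $Y\smallsetminus X_h$, and the three projections coincide. So the three sets lie in a segment of length $(6+3\kappa)L$.

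Set $g=x^nh$. The shortest segment $S$ from $\pi(g^{-1}X)=\pi(h^{-1}X)$ to $\pi(gX)=x^n\pi(hX)$ has length at least $L$. It meets the projection of $gX$ on $X$ only at its last point. Likewise $gS$ meets the projection of $X$ on $gX$ only at its first point. Hence $S$ and $gS$ lie on one geodesic, with the same orientation and disjoint interiors. By \cite[I.6.4]{Se}, they lie on the axis of $g$, and $\|g\|\ge L$.
\end{proof}

\subsection{An element which is long under all automorphisms}

\begin{Lemma}\label{u}
There are $u\in N$ with $\|u\|\ge\kappa$, a map $c:\Gamma\to Y$, and a constant $\mu$ with the following properties. Write $\ell(\gamma)=\|\gamma u\gamma^{-1}\|$ and $X(\gamma)=X_{\gamma u\gamma^{-1}}$. For all $f\in F$, $\gamma\in\Gamma$ and $g\in N$:

(i) $fuf^{-1}\ne u^{\pm1}$;

(ii) $c(\gamma)\in X(\gamma)$ and $c(g\gamma)=gc(\gamma)$;

(iii) $d(c(\gamma),c(\gamma f))\le\mu\max\{\ell(\gamma),\ell(\gamma f)\}$.
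\end{Lemma}

\begin{proof}
Choose hyperbolic elements $p,q\in N$ whose axes share no end. After passing to powers, they generate a free group of rank two and $\|p\|\ge\kappa$. Let $\Sigma_0$ consist of $p$ and $q$, together with a finite generating set if $N$ is finitely generated. By admissibility, no $\Gamma$-conjugate of $\langle\Sigma_0\rangle$ fixes two points of $Y$.

If $g\ne1$ is elliptic, $X_g$ is bounded. It misses the axis of $h=p^nqp^{-n}$ for large $n$, and $hg$ is then hyperbolic by (b). So hyperbolic elements generate $N$. For each $f\in F$, we can therefore choose a hyperbolic element $y_f$ which does not commute with $f$. Let $\Sigma\subset N\smallsetminus\{1\}$ be a finite symmetric set containing $\Sigma_0$, the sets $f^{-1}\Sigma_0f$, and the elements $y_f$.

\emph{Choice of $u$.} For $g\in N$, define $\lambda_g:\Gamma\to\mathbf N$ by $\lambda_g(\gamma)=\|\gamma g\gamma^{-1}\|$. Given $x,y\in\langle\Sigma\rangle$, some $w\in\langle\Sigma\rangle$ has $\lambda_w\ge\max\{\lambda_x,\lambda_y\}$. Indeed, if $x$ or $y$ has finite order, or if $\langle x\rangle\cap\langle y\rangle\ne\{1\}$, the two functions are proportional. Otherwise Lemma \ref{two} applies to all conjugates of the pair $(x,y)$. Consequently
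\[
\mathcal U=\{x\in\langle\Sigma\rangle\mid\lambda_x\ge\lambda_g\text{ for all }g\in\Sigma\cup\Sigma\Sigma\}
\]
is non-empty. Its elements have translation length at least $\kappa$.

Choose $x\in\mathcal U$ such that $F_x=\{f\in F\mid fxf^{-1}=x^{\pm1}\}$ has the least cardinality. Suppose that there is $f_0\in F_x$. Then some hyperbolic $y\in\Sigma$ has $X_y\ne X_x$ and is such that $f_0$ does not commute with both $x$ and $y$. Indeed, take $y=y_{f_0}$ if its axis is not $X_x$. Otherwise $f_0$ does not commute with $x$, by (d), and we take $p$ or $q$.

The set $F'$ of elements of $F$ commuting with both $x$ and $y$ is a proper subset of $F_x$. For $n,m\ge3\kappa+7$, we have $x^ny^m\in\mathcal U$. By minimality there are $f\in F\smallsetminus F'$ and $\varepsilon=\pm1$ with
\[
fx^ny^mf^{-1}=(x^ny^m)^\varepsilon .
\]
By the pigeonhole principle, one pair $(f,\varepsilon)$ serves for all four points of some rectangle $\{n,n'\}\times\{m,m'\}$. If $\varepsilon=1$, then $f$ commutes with $x^{n-n'}$ and $y^{m-m'}$, so that $f\in F'$. If $\varepsilon=-1$, then
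\[
y^{-m}x^{n'-n}y^m=fx^{n-n'}f^{-1}=y^{-m'}x^{n'-n}y^{m'},
\]
so that $X_x=X_y$. Both are impossible. Thus $u=x$ satisfies (i).

\emph{Choice of $c$.} Fix $\gamma$ and set $L=\ell(\gamma)$. By (b) and the definition of $\mathcal U$, the subtrees $X_\sigma$, $\sigma\in\gamma\Sigma\gamma^{-1}$, are at mutual distances at most $L/2$. By the Helly property for subtrees, some point $z$ is within $L/4$ of all of them. By (a), each such $\sigma$ moves $z$ by at most $2L$. If $u$ has length $r$ as a word in $\Sigma$, then (a) gives $d(z,X(\gamma))\le rL$.

Let $c(\gamma)$ be the projection of $z$ on $X(\gamma)$. With $\nu=2+2r$, we have
\[
d(c(\gamma),\sigma c(\gamma))\le\nu\ell(\gamma)\quad\text{for all }\sigma\in\gamma\Sigma\gamma^{-1}.
\]
We make this choice for one $\gamma$ in each coset of $N$ and extend it equivariantly. This preserves the inequality and gives (ii).

Finally, set $R=\nu\max\{\ell(\gamma),\ell(\gamma f)\}$. The elements of $\gamma\Sigma_0\gamma^{-1}$ move both $c(\gamma)$ and $c(\gamma f)$ by at most $R$. If $R=0$, these points coincide, by the choice of $\Sigma_0$. Suppose $R>0$. By (a), any point of $[c(\gamma),c(\gamma f)]$ at distance more than $R/2$ from both ends lies in $X_{\gamma p\gamma^{-1}}\cap X_{\gamma q\gamma^{-1}}$. Since $p$ and $q$ do not commute, this intersection has diameter at most $2R+\kappa$, by (c) and (d). Hence (iii) holds for any $\mu\ge3\nu+\kappa$.
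\end{proof}

The index of $\langle\gamma u\gamma^{-1}\rangle$ in its centraliser in $N$ does not depend on $\gamma$. So (d) also gives:
\begin{itemize}
\item[(e)] If $\ell(\gamma)>0$ and $X(\gamma)=X(\delta)$, then $\delta u\delta^{-1}=\gamma u^{\pm1}\gamma^{-1}$.
\end{itemize}

\subsection{Chains}

Enlarge $\mu$ so that it is at least $4$, $\kappa$, $\|u\|$, and $\ell(f)$ for all $f\in F$. Choose an integer $M$ so large that
\[
\rho:=6+12\mu\sqrt{\mu M}\le M/20 .
\]
Observe that $4\mu\le\rho$.
\begin{itemize}
\item[$\bullet$] A \emph{chain} of length $k$ is a sequence $\gamma_1,\dots,\gamma_k$ in $\Gamma$, with signs $\varepsilon_1,\dots,\varepsilon_k$, such that $\gamma_{i+1}=\gamma_iu^{\varepsilon_iM}f_i$ for some $f_i\in F$.
\end{itemize}
Intervals of chains are chains, and so are their left translates by elements of $\Gamma$. Translating a chain preserves algebraic relations but may change its geometry in $Y$ completely. The proof below exploits this.

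For a chain, set
\[
u_i=\gamma_iu\gamma_i^{-1},\quad\ell_i=\ell(\gamma_i),\quad X_i=X(\gamma_i),\quad a_i=c(\gamma_i),\quad a_i'=u_i^{\varepsilon_iM}a_i .
\]
The segment $[a_i,a_i']\subset X_i$ has length $M\ell_i$. Let $I_i$ be its middle half, and let $S_i$ be its closed $\mu\ell_i$-neighbourhood. We have $a_i'=c(\gamma_iu^{\varepsilon_iM})$. By Lemma \ref{u}.iii, there is a point $b_i$ with
\[
d(b_i,a_i')\le\mu\ell_i\quad\text{and}\quad d(b_i,a_{i+1})\le\mu\ell_{i+1}.
\]
It lies in $S_i\cap S_{i+1}$. Hence each $S_{[i,j]}=S_i\cup\dots\cup S_j$ is a closed subtree.

\begin{Prop}\label{chains}
Every chain of length $k$ has the following two properties.

$(A_k)$ If $i\ne j$, then $u_i\ne u_j^{\pm1}$.

$(B_k)$ Let $\beta\in\Gamma$ be such that $L=\ell(\beta)>0$, $h=\max_i\ell_i\le\mu L$, and $X_i\ne X(\beta)$ for all $i$. Then the projection $J$ of $S_{[1,k]}$ on $X(\beta)$ has length
\[
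|J|\le6L+12\mu\sqrt{MLh}\le\rho L .
\]
\end{Prop}

\begin{proof}
In the situation of $(B_k)$, the projection of $S_i$ has length at most $L+\ell_i+\kappa+2\mu\ell_i\le4\mu^2L$, by (c). Also $S_i$ has diameter at most $2M\ell_i$. Taking the geometric mean, we obtain:
\begin{equation}\label{piece}
\text{the projection of $S_i$ has length at most }3\mu\sqrt{ML\ell_i}.
\end{equation}
With Lemma \ref{u}.i, this settles $k\le2$. Let $k\ge3$, and assume both properties for all shorter chains.

\medskip
\emph{Step 1: separation.} Consider a chain of length at most $k$ and an index $m$. Assume that $\ell_m>0$, and that $\ell_i\le\mu\ell_m$ and $u_i\ne u_m^{\pm1}$ for all $i\ne m$. We claim that, for $i<m<j$,
\begin{equation}\label{sep}
\text{every segment from $S_i\cup X_i$ to $S_j\cup X_j$ contains $I_m$.}
\end{equation}
By (e) and the induction hypothesis, the projection of $S_{[1,m-1]}$ on $X_m$ has length at most $\rho\ell_m$. The set $S_{[1,m-1]}$ contains $b_{m-1}$, which is within $\mu\ell_m$ of $a_m$. It also meets $X_i$, whose projection has length at most $3\mu\ell_m$ by (c). So $S_i\cup X_i$ projects within $(\rho+4\mu)\ell_m<M\ell_m/4$ of $a_m$. In the same way, $S_j\cup X_j$ projects within this distance of $a_m'$. This proves \eqref{sep}.

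\medskip
\emph{Step 2: proof of $(A_k)$.} By induction, we need only exclude $u_k=u_1^{\pm1}$. Suppose this holds, and translate the chain so that $\gamma_2=1$. Then $\ell_2\ge1$ and $\ell_k=\ell_1=\ell(f_1^{-1})\le\mu$. Let $\ell_m$ be the largest of $\ell_2,\dots,\ell_{k-1}$. Step 1 applies to $m$, and shows that $X_1$ and $X_k$ are disjoint. But they are equal.

\medskip
\emph{Step 3: a counterexample to $(B_k)$ is periodic.} Suppose that $(B_k)$ fails. If $S_1$ missed $X(\beta)$, it would project to one point of the projection of $S_2$, and deleting the first term would give a shorter counterexample. So $S_1$ meets $X(\beta)$, and likewise $S_k$ does.

If $\ell_i\le h/\mu\le h/4$ for all $1<i<k$, then induction and \eqref{piece} give
\[
|J|\le\big(6L+6\mu\sqrt{MLh}\big)+2\cdot3\mu\sqrt{MLh},
\]
which is the required bound. Hence $\ell_m>h/\mu$ for some $m$ with $1<m<k$. By $(A_k)$ and \eqref{sep}, the segment $I_m$ lies in $S_{[1,k]}\cap X(\beta)=J$. By (c),
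\[
|I_m|\le L+\ell_m+\kappa\le L+|I_m|/2,
\]
so that $|I_m|\le2L$. As $|J|>6L$, one of the two elements $g=\beta u^{\pm1}\beta^{-1}$ satisfies
\[
gI_m\cup g^2I_m\subset J\subset S_{[1,k]}.
\]

Let $e\in\{1,2\}$. We have $g^eX_m=X(g^e\gamma_m)$ and $\ell(g^e\gamma_m)=\ell_m$. Suppose that no $X_i$ equals this line. The induction hypothesis, applied to the intervals $[1,k-1]$ and $[k,k]$, bounds the projection of $S_{[1,k]}$ on it by $2\rho\ell_m$. But this projection contains $g^eI_m$, of length $M\ell_m/2$, a contradiction.

The lines $X_m$, $gX_m$, $g^2X_m$ are distinct, because $X_m$ is not the axis of $g$. By (e), there are thus indices $i<j<l$ such that $u_i,u_j,u_l$ are, up to order and inversion,
\begin{equation}\label{three}
u_m,\qquad gu_mg^{-1},\qquad g^2u_mg^{-2}.
\end{equation}

\medskip
\emph{Step 4: making the period short.} Keep only the interval $[i,l]$, and translate it by $\beta^{-1}$. All notation now refers to the translated chain. Relation \eqref{three} persists with $g=u^{\pm1}$, so that $\kappa\le\|g\|\le\mu$. The subtrees $X_i,X_j,X_l$ are $X_m,gX_m,g^2X_m$ in some order, and $\ell_i=\ell_j=\ell_l$.

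Let $h'=\max\{\ell_i,\dots,\ell_l\}$. If $h'=0$, then $S_{[i,l]}$ is a point $z$, which lies in $X_m\cap gX_m$. Then $u_m$ fixes $z$ and $g^{-1}z$, at distance at least $\kappa$, which is impossible. So $h'\ge1$. Choose $n$ with $i<n<l$ and $\ell_n=h'$, taking $n=j$ if possible.

Let $P$ be a shortest segment, possibly a point, from $X_m$ to the axis $X_g$. Its images under $1,g,g^2$ give segments $P_i,P_j,P_l$, starting at points $x_i\in X_i$, $x_j\in X_j$, $x_l\in X_l$. They end at three distinct points of $X_g$, at mutual distances at most $2\mu$. Thus $[x_i,x_l]$ consists of $P_i$, a segment of length at most $2\mu$, and $P_l$. By \eqref{sep}, it contains $I_n$. So one of $P_i,P_l$ shares with $X_n$ a segment of length at least
\[
Mh'/4-\mu\ge Mh'/5 .
\]
In particular $P$ is not a point. Then $X_i,X_j,X_l$ lie in three different components of $Y\smallsetminus X_g$, and $X_j$ misses $P_i\cup P_l$. Therefore $n\ne j$, which means that $\ell_j<h'$.

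Translating $X_n$ by a power of $g$, we find a line $Z=X(\delta)$, with $\ell(\delta)=h'$, which shares with $P_j$ a segment of length at least $Mh'/5>\rho h'$. Now
\[
P_j\subset[x_i,x_j]\subset X_i\cup S_{[i,j]}\cup X_j ,
\]
and $P_j$ meets $X_i\cup X_j$ only at $x_j$. Hence $P_j\subset S_{[i,j]}$, and similarly $P_j\subset S_{[j,l]}$. Both intervals are shorter than $k$. By the induction hypothesis, each contains an index $r$ with $X_r=Z$. Neither index is $j$, since $\ell_j<h'$. By (e), these two distinct indices contradict $(A_k)$. This proves $(B_k)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{up}.}
We check that $u^M$ is $F$-free. Clearly $u^M\ne1$. Suppose that $u^{\varepsilon_1M}f_1\cdots f_{k-1}u^{\varepsilon_kM}=1$ with $k\ge2$. The corresponding chain with $\gamma_1=1$ has $\gamma_k=u^{-\varepsilon_kM}$. Thus $u_k=u_1$, contrary to $(A_k)$. Proposition \ref{words} now applies. \hfill$\square$

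\section{\textbf{The two standard splittings, and two examples}}\label{sS}

\subsection{Amalgams and HNN extensions}

For a splitting as in the introduction, $\Gamma$ acts minimally and strongly hyperbolically on its Bass--Serre tree \cite[Propositions 18 and 19]{HP}. The kernel of this action is $N$, and $K$ is one of the groups $\Gamma[U]$.

\medskip
\noindent\textbf{Proof of Claims (i) and (ii) of Theorem \ref{main}.}
Claim (i) is contained in Proposition \ref{faithful}. Claim (ii) follows from Theorem \ref{up} and Lemma \ref{pp}. \hfill$\square$

\medskip
\noindent\textbf{Proof of Claim (iii) of Theorem \ref{main}.}
Powers groups are prime, by Lemma \ref{pp}. Conversely, let $\Gamma$ be prime. If $N=\{1\}$, the hypothesis on $C$ excludes case (ii) of Proposition \ref{faithful}, so that $\Gamma$ is a Powers group.

Assume $N\ne\{1\}$. In an infinite prime group, a non-trivial normal subgroup is neither finite nor abelian. Hence it is not solvable. Nor is it virtually solvable, as one sees from its solvable radical.

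Since $N\subset C$, there is a normal subgroup $N_1$ of $N$, of finite index $e$, such that some $N_1^{(d)}$ is free. By the previous paragraph, $N_1^{(d)}$ is non-abelian. Let $N^e\subset N_1$ be the subgroup generated by the $e$-th powers in $N$, and set $V=(N^e)^{(d)}$. Then $V$ is free and normal in $\Gamma$. It is non-trivial because $N$ contains a non-abelian free group. As $\Gamma$ is prime, $V$ is non-abelian and has trivial centraliser. Theorem \ref{up} applies. \hfill$\square$

\subsection{Two examples}

Both examples are increasing unions $\Gamma=\bigcup_{k\ge0}G_k$, where $G_0=Q$ is free on two generators $a,b$, and $G_k$ is a retract of $G_{k+1}$. Let $r_k:\Gamma\to G_k$ be the resulting retractions. Set $\pi=r_0$ and $N=\ker\pi$. Then
\[
\Gamma=\pi^{-1}(\langle a\rangle)\ast_N\pi^{-1}(\langle b\rangle)
\]
is a splitting with kernel $N$.

\medskip
\noindent\textbf{Proof of Proposition \ref{examples}.i.}
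Suppose $G_k$ is constructed. For $q\in Q$, let $\Phi_q$ be the free group on symbols $x_{q,g}$, $g\in G_k$. Set
\[
W_k=\bigoplus_{q\in Q}\Phi_q,\qquad G_{k+1}=W_k\rtimes G_k,\qquad hx_{q,g}h^{-1}=x_{\pi(h)q,\,hg}.
\]
The groups $\langle x_{1,1}\rangle$ and $N\cap G_k$ generate their free product inside $N$. By Proposition \ref{words}, $N$ is a Powers group.

Let $1\ne w\in\Gamma\ast\langle x\rangle$. For some $k$, we can write
\[
w=v(g_1xg_1^{-1},\dots,g_nxg_n^{-1})\,g
\]
with $g\in G_k$, distinct $g_i\in G_k$, and a reduced word $v$. Here $v$ is non-empty or $g\ne1$. Let $t$ be the product of the $x_{q,1}$, with $q$ in the set $\{\pi(g_1)^{-1},\dots,\pi(g_n)^{-1}\}$. The $\Phi_1$-coordinate of $g_itg_i^{-1}$ is $x_{1,g_i}$, so that $w(t)\ne1$. Thus $\Gamma$ has no mixed identity. Applying this to $[xyx^{-1},z]$, with $1\ne y\in N$ and $z\ne1$, shows that $N$ has trivial centraliser. A group with a C$^*$-simple normal subgroup of trivial centraliser is C$^*$-simple \cite[Theorem 1.4]{BKKO}, so that $\Gamma$ is C$^*$-simple.

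Suppose that $\Gamma$ is a Powers group. Choose $1\ne f\in N$, and apply Lemma \ref{pp} to $\{f^{\pm1},a^{\pm1}\}$ with $n=4$. The elements
\[
y=(\gamma_1f\gamma_1^{-1})(\gamma_2f\gamma_2^{-1})\in N,\qquad z=(\gamma_3f\gamma_3^{-1})(\gamma_4a\gamma_4^{-1})\notin N
\]
freely generate a free group $\Lambda$. Let $j$ be least such that $r_j$ is injective on $\Lambda$. Then $j\ge1$. Identify $\Lambda$ with its image in $G_j$, and choose $1\ne w\in\Lambda\cap W_{j-1}$.

If $S\subset Q$ is the finite support of $w$, then $z^nwz^{-n}$ has support $\pi(z)^nS$. For some $n\ge1$ these supports are disjoint, and the two elements commute. Maximal cyclic subgroups of a free group are malnormal, so that $w$ and $z^n$ lie in one cyclic subgroup. This is impossible, since $\pi(w)=1$ and $\pi(z)$ has infinite order. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{examples}.ii.}
We construct countable residually finite groups $G_k$, and enumerate each one as it is built. Choose a homomorphism $q_k$ from $G_k$ to a finite group $Q_k$ which kills none of the first $k$ non-trivial elements of any of $G_0,\dots,G_k$. Set
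\[
G_{k+1}=G_k\times(Q_k\ast\langle t_k\rangle),
\]
with $t_k$ of infinite order. Embed $G_k$ by $g\mapsto(g,q_k(g))$, and retract by the first projection.

Any finite symmetric set $F\subset\Gamma\smallsetminus\{1\}$ lies in some $G_k$ with $1\notin q_k(F)$. The second projection then shows that $(1,t_k)$ is $F$-free. So $\Gamma$ is a Powers group.

Let $g\in G_k$ and $w\in G_j\cap\ker r_k$, with $j>k$. In the decomposition
\[
G_j=G_k\times\prod_{k\le i<j}(Q_i\ast\langle t_i\rangle),
\]
all coordinates of $g$ but the first have finite order, and the first coordinate of $w$ is trivial. Hence $w$ commutes with $g^n$ for some $n\ge1$.

Suppose that $\Gamma$ has a faithful extremely proximal action on $\Omega$. Choose pairwise disjoint non-empty open sets $U_-,U_+,W$, and $g$ with $g(\Omega\smallsetminus U_-)\subset U_+$. Say $g\in G_k$, and let $1\ne f\in\ker r_k$. Choose a non-empty open set $V$ with $fV\cap V=\emptyset$, and $\gamma$ with $\gamma(\Omega\smallsetminus V)\subset W$. Then $w=\gamma f\gamma^{-1}$ lies in $\ker r_k$ and maps $\Omega\smallsetminus W$ into $W$. For $\omega\in U_+$ and every $n\ge1$, we obtain $wg^n\omega\in W$ and $g^nw\omega\in U_+$. This contradicts the previous paragraph. \hfill$\square$

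\bigskip
\begin{center}\textbf{Second part: on arbitrary $3$-manifolds}\end{center}

\section{\textbf{Reduction to compact orientable manifolds}}\label{sM}

Manifolds are connected and may have boundary. We use the following published results.
\begin{itemize}
\item[(M1)] A $3$-manifold with finitely generated fundamental group contains a compact $3$-dimensional submanifold whose inclusion is an isomorphism on $\pi_1$ \cite{Sc1}.
\item[(M2)] The group of a compact orientable $3$-manifold is a Powers group, or the group of a Seifert manifold, or virtually solvable \cite[Theorem 2.iv]{HP}.
\item[(M3)] The group of a compact non-orientable $3$-manifold is C$^*$-simple if that of its orientation cover is \cite[Proposition 33]{HP}.
\item[(M4)] The group of a compact orientable $3$-manifold is acylindrically hyperbolic, unless it is virtually polycyclic or has an infinite cyclic normal subgroup \cite[Theorem 2.8]{MO}.
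\item[(M5)] An acylindrically hyperbolic group has a non-trivial free normal subgroup \cite[Theorem 2.33]{DGO}.
\end{itemize}

\begin{Lemma}\label{nonor}
Let $H$ be the group of a compact $3$-manifold, and let $H^+$ be its orientation subgroup. If $H^+$ is a Powers group, so is $H$.
\end{Lemma}

\begin{proof}
We may assume that there is $t\in H\smallsetminus H^+$. A C$^*$-simple group has no non-trivial amenable normal subgroup. By (M4) and (M5), $H^+$ therefore has a non-trivial free normal subgroup $V$. The group $V'=V\cap tVt^{-1}$ is free and normal in $H$. As $H^+$ is prime, $V'$ is non-trivial and non-abelian, and its centraliser meets $H^+$ trivially. This centraliser is thus a finite normal subgroup of $H$, which is trivial by (M3). Theorem \ref{up} applies.
\end{proof}

\noindent\textbf{Proof of Claim (iv) of Theorem \ref{main}.}
Powers groups are C$^*$-simple, and C$^*$-simple groups have no non-trivial amenable normal subgroup. It remains to consider a non-amenable $3$-manifold group $\Gamma$ which is not a Powers group, and to find a non-trivial locally cyclic normal subgroup in it.

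By Proposition \ref{words}, some finitely generated subgroup $H_0$ lies in no Powers subgroup of $\Gamma$. We may take $H_0$ non-amenable. Let $H\supset H_0$ be finitely generated. By (M1), applied to the corresponding covering, $H$ is the group of a compact $3$-manifold. Its orientation subgroup $H^+$ is its intersection with that of $\Gamma$. By Lemma \ref{nonor} and (M2), $H^+$ is the group of a Seifert manifold.

Since $H^+$ is non-amenable, a regular fibre generates an infinite cyclic normal subgroup $Z_H$, and $H^+/Z_H$ is a discrete group of isometries of the hyperbolic plane \cite[Sections 2 and 3]{Sc2}. A non-amenable discrete group of such isometries has no non-trivial amenable normal subgroup. Hence $Z_H$ is the amenable radical of $H^+$, and so is normal in $H$.

If $H\subset H'$ are two such subgroups, the image of $H^+$ in $H'^+/Z_{H'}$ is non-amenable. The same fact then gives $Z_H\subset Z_{H'}$. The directed union of the groups $Z_H$ is the required normal subgroup of $\Gamma$. \hfill$\square$

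\end{document}
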